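\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ind}[1]{\mathrel{\downarrow^{f}_{#1}}}

\begin{document}

\title[Extension bases in Henselian valued fields: a short proof]{A short proof of Hossain's theorem on extension bases in Henselian valued fields}
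\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Henselian valued field of residue characteristic zero in whose residue field nonforking is algebraic independence. Hossain proved that if all subsets of the value group are extension bases, then so are all subsets of the field, and that imaginary parameters are allowed when the value group is a $\mathbb{Z}$-group. We give a short proof, which treats real and imaginary bases together and needs no description of unary types. It yields the imaginary statement for every value group whose imaginary subsets are extension bases.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ax, Kochen and Ershov, one expects a model-theoretic question about a Henselian valued field of residue characteristic zero to reduce to its value group and its residue field. The question considered here concerns forking. A parameter set $A$ is an \emph{extension base} if no non-empty $A$-definable set forks over $A$. In an NTP$_2$ theory, these are exactly the sets over which forking and dividing agree \cite{CK}.

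The first descriptions of forking in valued fields assumed that the base is maximally complete, or that the extension under study is separated (see \cite[Chapter 13]{HHM} and \cite{EHS}). Arbitrary bases were treated by Hossain in \cite{Hossain}; see also \cite[Chapter 6]{Thesis}. Our purpose is to give a simpler proof of the main theorem of \cite{Hossain}, in the following form. As in that paper, the hypotheses refer to the theories of the structures, so subsets may be taken in elementary extensions.

\begin{theorem}\label{main}
Let $K$ be a Henselian valued field of residue characteristic zero, with value group $\Gamma$ and residue field $k$. Assume that nonforking is algebraic independence in the pure field $k$.
\begin{enumerate}
\item If all subsets of $\Gamma$ are extension bases in the pure ordered group, then all subsets of $K$ are extension bases.
\item If all subsets of $\Gamma^{\eq}$ are extension bases in the pure ordered group, then all subsets of $K^{\eq}$ are extension bases. This applies in particular when $\Gamma\equiv\mathbb{Z}$.
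\end{enumerate}
\end{theorem}

Part (1) and the case $\Gamma\equiv\mathbb{Z}$ of part (2) make up \cite[Theorem 1.1]{Hossain}. That statement also assumes that all subsets of $k$ are extension bases and that each $(k^*)^N$ has finite index in $k^*$. We use neither assumption, although both follow from our hypothesis on $k$. The main application is unchanged.

\begin{corollary}[{\cite[Corollary 1.2]{Hossain}}]
In a non-principal ultraproduct of the fields $\mathbb{Q}_p$, over any set of imaginaries, forking equals dividing and Lascar strong types equal Kim--Pillay strong types.
\end{corollary}

\begin{proof}
The value group is a $\mathbb{Z}$-group. The residue field is pseudofinite of characteristic zero, so nonforking is algebraic independence there \cite{CDM,Hru}. Hence all sets are extension bases. The theory is NTP$_2$ by \cite[Theorem 7.6]{Chernikov}, and we conclude with \cite[Theorem 1.2]{CK} and \cite[Corollary 3.6]{BYC}.
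\end{proof}

Hossain's proof, the only earlier one known to us, builds a non-forking extension of each unary type. It distinguishes types that are generic in residual, ramified and immediate chains of balls. It relies on a structure theorem for definable sets of leading terms, proved with automorphisms of Hahn fields, and, for imaginary bases, on the description of immediate types in \cite[Lemma 3.7]{HMRC}. We need none of these ingredients.

Instead we argue directly with a cover of an $A$-definable set $X\subseteq K$ by sets $Y_1,\dots,Y_r$ that divide over $A$. Each $Y_j$ still divides after we name a well-chosen point $m_j\in X$, but this point depends on $j$. The key observation is that a closed ball $b$ containing all the $m_j$ is definable from its radius and \emph{any one} of them. So if the radius is independent from the parameters, then all the $Y_j$ divide over the same set $Ab$. The hypothesis on $k$ now forces $X$ to meet only finitely many open subballs of $b$ of the same radius. For a suitable $b$ one of these lies inside some $Y_j$, which is impossible because it is algebraic over $Ab$.

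Several ideas are taken from \cite{Hossain}: the reduction to one variable, the use of the Chernikov--Kaplan theorem in the value group, and the passage from a closed ball to the residue field. Our Lemmas \ref{ball}, \ref{enlarge}(1) and \ref{residue} are close to Proposition 2.19, Lemma 4.10 and Lemma 5.3 there, and the first of them goes back to the generic types of \cite{HHM}. All are proved below. We do not discuss the variants in \cite[Theorems 5.8 and 5.9]{Hossain}, which allow other residue fields after naming constants.

Section \ref{prelims} recalls two consequences of relative quantifier elimination and proves an elementary lemma on balls. Section \ref{forking} collects general properties of forking. Theorem \ref{main} is proved in Section \ref{results}.

\section{Preliminaries on Henselian valued fields}\label{prelims}

\subsection{Notations}
We work in a monster model $\M$ of the theory of a Henselian valued field of residue characteristic zero, with its imaginary sorts. From now on $K$, $\Gamma$ and $k$ are the field, value group and residue field of $\M$. We choose $\M$ so that $\Gamma$ and $k$ are also monster models of their own theories. The valuation is $v$, with $v(0)=\infty$, the maximal ideal is $\mathfrak{m}$, and the residue map is $\res$.

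Parameter sets are small and may contain imaginaries, and $\acl$ and $\dcl$ include imaginaries. ``Definable'' means definable in $\M$ with parameters. The phrases ``in the group'' and ``in the field $k$'' refer to the pure ordered group $\Gamma$, with its imaginary expansion $\Gamma^{\eq}$, and to the pure field $k$.

\subsection{Model-theoretic facts}
Henselianity enters only through the next two facts. Let $\rv$ be the quotient map $K^*\to K^*/(1+\mathfrak{m})$, extended by a new value at $0$.

\begin{fact}[{\cite[Proposition 5.1]{Flenner}}]\label{flenner}
For every definable $Y\subseteq K$ there is a finite set $C\subseteq K$ such that whether $x\in Y$ depends only on the tuple $(\rv(x-a))_{a\in C}$.
\end{fact}

If $x$ and $y$ lie in an open ball that misses $a$, then $v(x-y)>v(x-a)$, so $\rv(x-a)=\rv(y-a)$. Therefore:
\begin{quote}
\emph{every open ball that meets $Y$ and misses $C$ is contained in $Y$.}
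\end{quote}
Borrowing a term from \cite{CHR}, we say that a finite set with this property \emph{prepares} $Y$. Any larger finite set then prepares $Y$ too.

\begin{fact}[{\cite{Pas}; see \cite[Corollary 5.25]{vdD}}]\label{pas}
Every definable subset of $k^n$ is definable, with parameters, in the field $k$. Every definable subset of $\Gamma^n$ is definable in the group. If it is $F$-definable for a subfield $F$ of $K$, then it is $v(F^*)$-definable in the group.
\end{fact}

\subsection{Balls}

\begin{definition}
For $a\in K$ and $\gamma\in\Gamma$, the \emph{closed ball} of radius $\gamma$ around $a$ is $B(a,\gamma)=\{x\in K: v(x-a)\geq\gamma\}$. Its \emph{branches} are the open balls $\{x\in K:v(x-c)>\gamma\}$ with $c\in B(a,\gamma)$.
\end{definition}

A closed ball determines its radius, which is the least value of a difference of two of its points. Hence it determines its branches, which partition it. We identify balls with their codes in $\M$.

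\begin{lemma}\label{ball}
Let $A=\acl(A)$, and let $P\subseteq K$ be the set of realizations of a complete type over $A$. Assume that $P$ has at least two points. Then for every finite $C\subseteq K$, some closed ball contains $C\cap P$ and has a branch that meets $P$ and misses $C$.
\end{lemma}

\begin{proof}
Fix $m\in P$ and let $V=\{v(x-m):x\in P,\ x\neq m\}$.

If $V$ has no least element, choose $x\in P\setminus\{m\}$ such that $\gamma=v(x-m)$ is smaller than every element of the finite set $V\cap v(C-m)$. Then $B(m,\gamma)$ contains $C\cap P$, and $\gamma\notin v(C-m)$. Every point $y$ of the branch of $x$ satisfies $v(y-m)=\gamma$, so this branch misses $C$.

If $V$ has a least element $\gamma=v(x-m)$, with $x\in P$, then $B(m,\gamma)$ is the smallest closed ball containing $P$. So $\Aut(\M/A)$ fixes it and permutes those of its branches that meet $P$. If there were finitely many of these, each would be definable over $\acl(A)=A$, and so would contain $P$. But $m$ and $x$ lie in different branches. Thus infinitely many branches meet $P$, and one of them misses $C$.
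\end{proof}

\section{Forking and dividing}\label{forking}

\subsection{Basic facts}
This subsection is standard and valid in any theory; see \cite[Section 7.1]{TZ}.

\begin{definition}
A definable set $Y$ \emph{divides} over $A$ if there are $n<\omega$ and a sequence $(\sigma_i)_{i<\omega}$ in $\Aut(\M/A)$ such that any $n$ of the sets $\sigma_i(Y)$ have empty intersection. It \emph{forks} over $A$ if it is covered by finitely many sets that divide over $A$. We write $c\ind{A}E$ if $c$ lies in no $AE$-definable set that forks over $A$.
\end{definition}

Equivalently, $Y=\varphi(\M,e)$ divides over $A$ if there is an $A$-indiscernible sequence $(e_i)_{i<\omega}$ with $e_0=e$ such that $\{\varphi(x,e_i):i<\omega\}$ is inconsistent. We use the following observations freely.
\begin{itemize}
\item If $A\subseteq\dcl(A')$, a set that divides over $A'$ divides over $A$. In particular, $c\ind{A}E$ implies $c\ind{Am}E$ for $m\in E$.
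\item A set that contains a non-empty $A$-definable set does not divide over $A$.
\item By compactness, an $AE$-definable set that does not fork over $A$ contains a point $c$ with $c\ind{A}E$.
\end{itemize}

\begin{lemma}\label{enlarge}
Let $Y$ be an $E$-definable set that divides over $A$.
\begin{enumerate}
\item Every small tuple has an $A$-conjugate $c$ such that $Y$ divides over $Ac$. In particular, $Y$ divides over $\acl(A)$.
\item If $c\ind{A}E$, then $Y$ divides over $Ac$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=\varphi(\M,e)$ with $e$ a tuple from $E$. Let $I$ be an $A$-indiscernible sequence that starts with $e$ and witnesses dividing.

(1) Let $c_0$ be the given tuple. By Ramsey's theorem and compactness, some $I'\equiv_A I$ is indiscernible over $Ac_0$. Let $c$ be the image of $c_0$ under an automorphism over $A$ that sends $I'$ to $I$. Then $I$ is indiscernible over $Ac$. For the last claim, let $c_0$ enumerate $\acl(A)$.

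(2) The type $\tp(c/Ae)$ does not divide over $A$. By the usual characterization of non-dividing \cite[Corollary 7.1.5]{TZ}, some $I'\equiv_{Ae}I$ is indiscernible over $Ac$. This sequence witnesses that $Y$ divides over $Ac$.
\end{proof}

\subsection{Extension bases}

\begin{lemma}\label{unary}
Suppose that, for every finite tuple $a$ from $K$, no non-empty $Aa$-definable subset of $K$ forks over $Aa$. Then $A$ is an extension base.
\end{lemma}

\begin{proof}
Each finite product of sorts is the image of a subset of some $K^n$ under a $\emptyset$-definable map, and preimages of dividing sets under such a map divide. So it suffices to show that a non-empty $A$-definable $X\subseteq K^n$ does not fork over $A$. We use induction on $n$, the case $n=0$ being trivial.

Suppose that $X\subseteq K^{n}\times K$ is covered by $E$-definable sets $Y_1,\dots,Y_r$ that divide over $A$. By induction, the projection of $X$ to $K^n$ contains a point $a$ with $a\ind{A}E$. By Lemma \ref{enlarge}(2), each $Y_j$ divides over $Aa$, hence so does its fibre above $a$. These fibres cover the fibre of $X$ above $a$, which is a non-empty $Aa$-definable subset of $K$. This contradicts the hypothesis.
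\end{proof}

\begin{fact}\label{ck}
In an NTP$_2$ theory, and in particular in a NIP theory, a formula that forks over an extension base divides over it \cite[Theorem 1.2]{CK}. Ordered abelian groups are NIP \cite{GS}, hence so are their imaginary expansions.
\end{fact}

\section{Main results}\label{results}

In this section we assume that nonforking is algebraic independence in the field $k$. The first two lemmas translate the hypotheses on $k$ and on $\Gamma$ into statements about $\M$.

\begin{lemma}\label{residue}
Let $b$ be an $A$-definable closed ball. A definable set $Y\subseteq K$ that divides over $A$ meets only finitely many branches of $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{enlarge}(1), there are $a\in b$ and $t\in K$, with $v(t)$ the radius of $b$, such that $Y$ divides over $Aat$. The map $\rho(x)=\res((x-a)/t)$ is an $Aat$-definable surjection $b\to k$ whose fibres are the branches of $b$. Let
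\[
W=\{z\in k:\rho^{-1}(z)\subseteq Y\}.
\]
A point common to several $Aat$-conjugates of $W$ lifts to a point common to the corresponding conjugates of $Y$. Hence $W$ divides over $Aat$.

By Fact \ref{pas}, $W$ is definable in the field $k$ over a finite tuple $d$. Automorphisms of $\M$ induce automorphisms of $k$, so $W$ divides over $\emptyset$ in the field $k$. By our assumption on $k$, every element of $W$ is then algebraic over $\mathbb{Q}(d)$, so $W$ is finite by saturation. Thus $Y$ contains only finitely many branches of $b$. Every other branch that meets $Y$ contains a point of a fixed finite set preparing $Y$.
\end{proof}

\begin{lemma}\label{value}
Assume one of the following:
\begin{enumerate}
\item $A\subseteq K$, and all subsets of $\Gamma$ are extension bases in the group;
\item $A$ is arbitrary, and all subsets of $\Gamma^{\eq}$ are extension bases in the group.
\end{enumerate}
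Then every definable subset of $\Gamma$ that forks over $A$ divides over $A$.
\end{lemma}

\begin{proof}
We use Fact \ref{pas}. In case (1), let $D=v(F^*)$, where $F$ is the field generated by $A$. In case (2), let $D\subseteq\Gamma^{\eq}$ be the set of codes of the $A$-definable subsets of the $\Gamma^n$. In both cases $\Aut(\M/A)$ fixes $D$ pointwise, and every $A$-definable subset of $\Gamma^n$ is $D$-definable in the group. So two tuples from $\Gamma$ have the same type over $A$ in $\M$ if and only if they have the same type over $D$ in the group.

Since $\Gamma$ has the same definable subsets in the two structures, such a subset divides over $A$ in $\M$ if and only if it divides over $D$ in the group. The same follows for forking. As $D$ is an extension base in the group, Fact \ref{ck} concludes the proof.
\end{proof}

We now come to the argument sketched in the introduction.

\begin{proposition}\label{key}
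Suppose that every definable subset of $\Gamma$ that forks over $A$ divides over $A$. Then no non-empty $A$-definable subset of $K$ forks over $A$.
\end{proposition}

\begin{proof}
By Lemma \ref{enlarge}(1), the same sets divide over $A$ and over $\acl(A)$, so we may assume that $A=\acl(A)$. Suppose that a non-empty $A$-definable set $X$ is covered by sets $Y_1,\dots,Y_r\subseteq K$ that divide over $A$.

Let $P\subseteq X$ be the set of realizations of a complete type over $A$. It has at least two points, because no $Y_j$ contains an $A$-definable point. By Lemma \ref{enlarge}(1), choose $m_j\in P$ such that $Y_j$ divides over $Am_j$. Let $C\subseteq K$ be a finite set that contains $m_1,\dots,m_r$ and prepares every $Y_j$. Let $E\supseteq C$ be a finite set over which all the $Y_j$ are defined.

Call a closed ball \emph{suitable} if it contains $m_1,\dots,m_r$ and has a branch that meets $X$ and misses $C$. The set $Z\subseteq\Gamma$ of radii of suitable balls is $AE$-definable.

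\smallskip
\emph{Step 1: $Z$ does not divide over $A$.} Given $\sigma_1,\dots,\sigma_n\in\Aut(\M/A)$, apply Lemma \ref{ball} to the finite set $\sigma_1(C)\cup\dots\cup\sigma_n(C)$. We obtain a closed ball $b'$ that contains every $\sigma_i(m_j)$, and has a branch that meets $X$ and misses every $\sigma_i(C)$. Each $\sigma_i^{-1}(b')$ is therefore suitable, so the radius of $b'$ lies in $\sigma_1(Z)\cap\dots\cap\sigma_n(Z)$.

\smallskip
\emph{Step 2: for some suitable ball $b$, every $Y_j$ divides over $Ab$.} By Step 1 and the hypothesis, $Z$ does not fork over $A$. So there is a suitable ball $b$ whose radius $\gamma$ satisfies $\gamma\ind{A}E$. For each $j$ we have $\gamma\ind{Am_j}E$, so $Y_j$ divides over $Am_j\gamma$ by Lemma \ref{enlarge}(2). Since $b=B(m_j,\gamma)$, it follows that $Y_j$ divides over $Ab$.

\smallskip
\emph{Step 3: contradiction.} By Lemma \ref{residue} applied over $Ab$, each $Y_j$ meets only finitely many branches of $b$. So the branches of $b$ that meet $X$ form a finite $Ab$-definable set, and each of them is definable over $\acl(Ab)$. As $b$ is suitable, one of them misses $C$. This branch meets some $Y_j$, and is therefore contained in $Y_j$, because $C$ prepares $Y_j$. Thus $Y_j$ does not divide over $\acl(Ab)$, which contradicts Step 2 and Lemma \ref{enlarge}(1).
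\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be a subset of $K$ in case (1), and any parameter set in case (2). For every finite tuple $a$ from $K$, Lemma \ref{value} applies to $Aa$. By Proposition \ref{key}, no non-empty $Aa$-definable subset of $K$ forks over $Aa$. By Lemma \ref{unary}, $A$ is an extension base.

It remains to check the hypothesis of (2) when $\Gamma\equiv\mathbb{Z}$. We work in the group, with $D\subseteq\Gamma^{\eq}$. A non-empty $D$-definable subset of $\Gamma$ has a least non-negative element or, failing that, a greatest element. So it has a $D$-definable point. By induction on $n$ the same holds for subsets of $\Gamma^n$, and then for subsets of any imaginary sort. A set with a $D$-definable point does not fork over $D$, so $D$ is an extension base.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{main}(2) is also necessary. Let $D\subseteq\Gamma^{\eq}$. By Fact \ref{pas} with $F=\mathbb{Q}$, the $D$-definable subsets of $\Gamma^n$ are the same in $\M$ and in the group. As in Lemma \ref{value}, a subset of $\Gamma^n$ that forks over $D$ in the group then forks over $D$ in $\M$. So if $D$ is an extension base in $\M$, it is one in the group.
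\end{remark}

\begin{thebibliography}{99}

\bibitem{BYC}
Ita\"{\i} Ben Yaacov and Artem Chernikov.
\newblock An independence theorem for NTP$_2$ theories.
\newblock {\em J. Symb. Log.}, 79(1):135--153, 2014.

\bibitem{CDM}
Zo\'e Chatzidakis, Lou van den Dries, and Angus Macintyre.
\newblock Definable sets over finite fields.
\newblock {\em J. Reine Angew. Math.}, 427:107--135, 1992.

\bibitem{Chernikov}
Artem Chernikov.
\newblock Theories without the tree property of the second kind.
\newblock {\em Ann. Pure Appl. Logic}, 165(2):695--723, 2014.

\bibitem{CK}
Artem Chernikov and Itay Kaplan.
\newblock Forking and dividing in NTP$_2$ theories.
\newblock {\em J. Symb. Log.}, 77(1):1--20, 2012.

\bibitem{CHR}
Raf Cluckers, Immanuel Halupczok, and Silvain Rideau-Kikuchi.
\newblock Hensel minimality I.
\newblock {\em Forum Math. Pi}, 10:e11, 2022.

\bibitem{vdD}
Lou van den Dries.
\newblock Lectures on the model theory of valued fields.
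\newblock In {\em Model Theory in Algebra, Analysis and Arithmetic}, Lecture Notes in Math. 2111, pages 55--157. Springer, 2014.

\bibitem{EHS}
Clifton Ealy, Deirdre Haskell, and Pierre Simon.
\newblock Residue field domination in some henselian valued fields.
\newblock {\em Model Theory}, 2(2), 2023.

\bibitem{Flenner}
Joseph Flenner.
\newblock Relative decidability and definability in henselian valued fields.
\newblock {\em J. Symb. Log.}, 76(4):1240--1260, 2011.

\bibitem{GS}
Yuri Gurevich and Peter H. Schmitt.
\newblock The theory of ordered abelian groups does not have the independence property.
\newblock {\em Trans. Amer. Math. Soc.}, 284(1):171--182, 1984.

\bibitem{HHM}
Deirdre Haskell, Ehud Hrushovski, and Dugald Macpherson.
\newblock {\em Stable Domination and Independence in Algebraically Closed Valued Fields}.
\newblock Cambridge University Press, 2008.

\bibitem{Hossain}
Akash Hossain.
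\newblock Extension bases in Henselian valued fields.
\newblock arXiv:2210.01567, 2022.

\bibitem{Thesis}
Akash Hossain.
\newblock {\em Forking in valued fields and related structures}.
\newblock PhD thesis, Universit\'e Paris-Saclay, 2024. arXiv:2409.16393.

\bibitem{Hru}
Ehud Hrushovski.
\newblock Pseudo-finite fields and related structures.
\newblock In {\em Model Theory and Applications}, Quad. Mat. 11, pages 151--212. Aracne, 2002.

\bibitem{HMRC}
Ehud Hrushovski, Ben Martin, and Silvain Rideau, with an appendix by Raf Cluckers.
\newblock Definable equivalence relations and zeta functions of groups.
\newblock {\em J. Eur. Math. Soc.}, 20(10):2467--2537, 2018.

\bibitem{Pas}
Johan Pas.
\newblock Uniform $p$-adic cell decomposition and local zeta functions.
\newblock {\em J. Reine Angew. Math.}, 399:137--172, 1989.

\bibitem{TZ}
Katrin Tent and Martin Ziegler.
\newblock {\em A Course in Model Theory}.
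\newblock Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
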